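# String bordism surjects onto TMF, and the existence of the topological Witten genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every finite spectrum $X$ the string orientation $\mathrm{MString}_n(X)\to \mathrm{tmf}_n(X)$ is surjective for all large $n$. We also prove that it splits $K(2)$-locally at the primes 2 and 3. We apply this to the axioms of Johnson-Freyd and Yamashita for the spectrum SQFT of two-dimensional $\mathcal N=(0,1)$ field theories. If one theory has elliptic genus a negative power of $\Delta$, the axioms force a lift of the Witten genus to a map of spectra $\mathrm{SQFT}\to\mathrm{TMF}$, and every such lift is surjective.

## 1. Introduction

Johnson-Freyd and Yamashita [JY] divide the Segal–Stolz–Teichner conjecture into three parts:

1. The field theories form an $E_\infty$ ring SQFT.
2. Their Witten genus lifts to an $E_\infty$ map $\mathrm{SQFT}\to\mathrm{TMF}$.
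3. This map is an equivalence.

They know no convincing physical argument for (2) or (3), and they ask how much about TMF follows from two axioms.

To state the axioms, let $\mathrm{MF}$ be the ring of weakly holomorphic modular forms. Let $K_{\mathbb Q}$ be the rational ring spectrum with homotopy $\mathbb Q((q))$ in each degree divisible by 4, and put
$$P=\mathrm{KO}((q))\times_{K_{\mathbb Q}}H\mathrm{MF}^{\mathbb Q}.$$
The axioms for an $E_\infty$ ring $R$ are:

- **(S1)** There are $E_\infty$ maps $\mathrm{MString}\xrightarrow{\sigma_R}R\xrightarrow{f}P$ whose composite to $\mathrm{KO}((q))$ is the usual Witten genus.
- **(S2)** $\pi_{-21}R=0$.

Write $\Phi:\pi_*R\to\mathrm{MF}$ for the resulting elliptic genus. The spectrum TMF satisfies both axioms, using the orientation $\sigma:\mathrm{MString}\to\mathrm{tmf}$ of [AHR] and a map $i:\mathrm{TMF}\to P$.

### Results

**Theorem A.** For every finite spectrum $X$, the map $\sigma:\mathrm{MString}_n(X)\to\mathrm{tmf}_n(X)$ is surjective for all sufficiently large $n$.

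Thus for any space $X$, every class in $\mathrm{TMF}_*(X)$ is a power of $\Delta^{-24}$ times the class of a closed string manifold mapping to $X$. The restriction to large $n$ is necessary, because $H_*(\mathrm{MString};\mathbb F_5)$ is even and $H_*(\mathrm{tmf};\mathbb F_5)$ is not.

**Theorem B.** At $p=2$ and $p=3$, the map $L_{K(2)}\mathrm{MU}\langle6\rangle\to L_{K(2)}\mathrm{TMF}$ has a section. Hence so does $L_{K(2)}\mathrm{MString}\to L_{K(2)}\mathrm{TMF}$.

**Theorem C.** Let $R$ satisfy (S1), and suppose that $\Phi(\delta)=\Delta^{-N}$ for some $\delta\in\pi_*R$ and some $N>0$. Then $f$ lifts to a map of spectra
$$w:R\to\mathrm{TMF}$$
if and only if $f$ is zero on $\pi_{-21}$. In particular, a lift exists under (S2). Every lift has the following properties.

1. $R_*(X)\to\mathrm{TMF}_*(X)$ is surjective for every spectrum $X$.
2. $L_{K(2)}w$ has a section at $p=2$ and $p=3$.
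3. $w$ induces a ring homomorphism on MU-homology.

So the elliptic genera of $R$ are exactly those of TMF, and they form a ring of period exactly 576. A unit of nonzero degree in $\pi_*R$ supplies a class $\delta$, so Theorem C contains the main theorem of [JY].

The hypothesis on $\delta$ cannot be dropped: the connective cover of $P$ satisfies both axioms and has $\Delta$ as an elliptic genus. Physically, $\delta$ is supplied by a holomorphic superconformal theory of central charge 288 and index 1, placed on the left-movers. Such theories are constructed in [Pe].

### Previous results

Devalapurkar [D1] proved that $\pi_*\mathrm{MString}\to\pi_*\mathrm{tmf}$ is onto, as claimed by Hopkins and Mahowald. This is the case $X=S$ of Theorem A, in all degrees. We do not use it.

A folklore conjecture says that $\sigma$ splits at 2. It is derived from other open conjectures in [D2]. Laures [La] treated the $K(1)$-local theory. At height 2, Laures and Schuster [LS] split MString into Morava $E$-theories after smashing with an auxiliary infinite complex. Theorem B is the $K(2)$-local form of the conjecture.

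For SQFT, [JY] prove that any finite period is divisible by 576. Secondary and tertiary invariants of field theories are constructed in [GJ, BE, TYo, WY]. I know of no earlier derivation of a map to TMF from such axioms.

### What is not proved

The connective splitting conjecture at 2 remains open. I do not show that $w$ is $E_\infty$, or that $w\sigma_R\simeq\sigma$. Injectivity of $w$ cannot follow from the hypotheses, as $R=\mathrm{TMF}\times H\mathbb F_2$ shows.

### Method

$K(2)$-locally, TMF is a colimit of finite étale extensions of the sphere. Mapping one of these back to MString amounts to lifting an idempotent. Idempotents can be lifted because they are unchanged by norms and by $p$-th powers. The main difficulty is to pass from these completed lifts to actual bordism classes at the prime 2. For this we use complex conjugation on $\mathrm{MU}\langle6\rangle$, which becomes trivial in MString. Theorem C then follows from the duality theorem of Tachikawa and Yamashita.

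## 2. Inputs and two tools

In §§2–7 everything is localized at a prime $p$, unless stated otherwise. Put
$$U=\mathrm{MU}\langle6\rangle,\qquad M=\mathrm{MString},\qquad t=\mathrm{tmf}.$$
We write $\sigma$ also for the composite $U\to M\to t$. The dual of a finite spectrum $X$ is $X^\vee$, and $\overline{\mathrm{MU}}$ is the fibre of $S\to\mathrm{MU}$. "Bounded torsion" means that one power of $p$ kills all $p$-power torsion.

We use the following known results.

- **(F1)** $H_*(BU\langle6\rangle;\mathbb Z)$ is torsion-free and even [AHS]. Hence $\mathcal O:=\mathrm{MU}_*U$ is even and free over $\mathrm{MU}_*$.
- **(F2)** $\mathrm{MU}_*t=\mathbb Z_{(p)}[a_1,a_2,a_3,a_4,a_6,e_4,e_5,\dots]$, with $|a_n|=|e_n|=2n$. Its formal group is that of the universal Weierstrass cubic, and $p,v_1,v_2$ is a regular sequence in it. Also $H^*(t;\mathbb F_2)=\mathcal A/\!/\mathcal A(2)$ at $p=2$ [Ma].
- **(F3)** $\pi_*\mathrm{tmf}$ is a finitely generated ring. Its map to modular forms is a rational isomorphism with nilpotent kernel [DFHH].
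- **(F4)** $\mathrm{MString}\to\mathrm{tmf}$ is 15-connected [Hi].

We also use standard chromatic results from [Ra, HS]. These include the nilpotence theorem, Landweber exactness, Morava's change of rings, and the Hopkins–Ravenel theorem. The last says that $L_n$ is smashing, and it gives a horizontal vanishing line in the Adams spectral sequence based on Morava $E$-theory.

**Lemma 2.1.** Suppose a multiplicative Adams spectral sequence of a commutative ring spectrum has a horizontal vanishing line at a finite page. Let $x$ be an even class on the zero line, and suppose some $p^ax$ is a permanent cycle. Then some $x^{p^k}$ is a permanent cycle.

*Proof.* Suppose $y=x^{p^i}$ survives to $E_s$. Some $p^by$ is a permanent cycle, so $d_s(y^{p^b})=p^by^{p^b-1}d_s(y)=0$. Only finitely many pages matter. ∎

### Cohomology over $\mathbb{RP}^2$

For a spectrum $Z$ with a $C_2$-action, put
$$\Pi(Z)=F(S^2_+,Z)^{hC_2},$$
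where $C_2$ acts antipodally on $S^2$. This is the limit of a local system on $\mathbb{RP}^2$, and we use the same notation for any such local system. It is a finite limit, so $\Pi(N\wedge Z)=N\wedge\Pi(Z)$ when $N$ has trivial action.

Let $\rho$ denote $\mathbb C$ with conjugation. There are multiplicative spectral sequences
$$H^s(\mathbb{RP}^2;\pi_{i+s+2n}Z\otimes\mathrm{sgn}^n)\Rightarrow\pi_i\Pi(S^{-n\rho}\wedge Z).\tag{2.1}$$
Here $0\le s\le2$, so the only differential is $d_2$. It vanishes if $\pi_*Z$ is even.

Call $Z$ *conjugation-even* if $\pi_*Z$ is even and torsion-free, and $C_2$ acts on $\pi_{2n}Z$ by $(-1)^n$.

**Lemma 2.2.**

(a) If $Z$ is conjugation-even, then $\pi_0\Pi(S^{-n\rho}\wedge Z)\to\pi_{2n}Z$ is onto, and $\pi_{-1}\Pi(Z)=0$.

(b) Let $B\to B'$ be an equivariant map of conjugation-even $E_\infty$ rings, with $B'_*$ flat over $B_*$. Let $N$ be an equivariant $B$-module. Then the spectral sequence (2.1) for $B'\otimes_BN$, summed over $n$, is obtained from that for $N$ by applying $B'_*\otimes_{B_*}-$. If $B'_*$ is faithfully flat, then $\pi_*\Pi(N)\to\pi_*\Pi(B'\otimes_BN)$ is injective.

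*Proof.* For (a), we have $d_2=0$ and $H^1(\mathbb{RP}^2;\pi_0Z)=\mathrm{Hom}(\mathbb Z/2,\pi_0Z)=0$. For (b), flatness gives the claim on $E_2$. All elements of $B'_*$ are cycles, so $d_2$ is $B'_*$-linear and the claim holds on $E_\infty$. The filtration is finite, so injectivity on $E_\infty$ gives injectivity on the abutment. ∎

Realification $ku\to ko$ is equivariant for conjugation on $ku$ and the trivial action on $ko$. Pass to connective covers and Thom spectra. We get conjugation actions on the $E_\infty$ rings $\mathrm{MU}$ and $U$, such that $U\to M$ is equivariant for the **trivial** action on $M$.

The rings $\mathrm{MU}$, $\mathrm{MU}\wedge U$ and $\mathrm{MU}\wedge t$ are conjugation-even. Indeed, their homotopy is even and torsion-free, and the signs can be checked rationally.

## 3. The structure of $\mathrm{MU}\langle 6\rangle$

Hovey and Ravenel [HR] showed that $U$ becomes a wedge of copies of BP after smashing with a finite complex. Hovey [Ho] studied the resulting $v_n$-elements. We need a version of these results that is compatible with conjugation.

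Let $h:\mathcal O\to H_*(\mathrm{MU};\mathbb F_p)=\mathbb F_p[b_1,b_2,\dots]$ be induced by the Thom class $U\to H\mathbb F_p$.

**Lemma 3.1.** There are homogeneous elements $z_1,z_2,\dots\in\mathcal O$ of positive degree with the following properties.

- For $n\ge4$, $h(z_n)\equiv b_n$ modulo decomposables.
- The $h(z_n)$ form a regular sequence whose quotient has finite dimension $r$.

If $p\ge5$, we can take $r=1$.

*Proof.* Put $b(y)=y+b_1y^2+\cdots$ and $\phi(y)=b(y)/y$. The bundle $\xi=\prod_{i=1}^3(1-L_i)$ on $(\mathbb{CP}^\infty)^3$ lifts to $BU\langle6\rangle$. The ratio of its MU and $U$ Thom classes lies in $\mathcal O[[x_1,x_2,x_3]]$. Its image under $h$ is
$$\prod_{I\subset\{1,2,3\}}\phi\Big(\sum_{i\in I}y_i\Big)^{(-1)^{|I|}},\qquad x_i=b(y_i).\tag{3.1}$$
So the image of $h$ contains the coefficients of (3.1), expanded in the $x_i$. It also contains those of the formal group law $b(y_1+y_2)$.

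Modulo decomposables, the coefficients of degree $2n$ are the elements
$$\binom{n+1}{i}b_n\quad(0<i\le n),\qquad -\binom{n}{i,j,k}b_n\quad(i,j,k>0).$$
One of the first kind is nonzero unless $n=p^a-1$. In that case one of the second kind is nonzero, provided the base-$p$ digit sum $a(p-1)$ is at least 3. This gives $z_n$ for all $n\ge4$, and for all $n\geq1$ if $p\ge5$.

The quotient by the $h(z_n)$ with $n\ge4$ is $\mathbb F_p[b_1,b_2,b_3]$. We claim that it is finite over the image of $\mathcal O$. By the Nullstellensatz, it suffices to show that if (3.1) equals 1 over a field of characteristic $p$, then $\phi=1$.

In that case $g=\phi(y_1+y_2)/\phi(y_1)\phi(y_2)$ is multiplicative in $y_1$. Hence $g^p=1$, and so $g=1$. Then $\phi$ is multiplicative, so $\phi^p=1$ and $\phi=1$.

Graded Noether normalization now gives $z_1,z_2,z_3$ mapping to a system of parameters of $\mathbb F_p[b_1,b_2,b_3]$. Such a system is a regular sequence. ∎

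**Proposition 3.2.** There is a local system of $U$-modules $\Lambda$ on $\mathbb{RP}^2$, with $U$-linear unital maps of local systems
$$\mathrm{MU}\wedge U\to\Lambda\to\mathrm{MU}\wedge U.$$
Its underlying $U$-module has exactly $r$ cells, all even, and is a module over $\mathrm{MU}\wedge U$.

*Proof.* By Lemma 2.2(a), each $z_n$ extends to a map of local systems $S^{k\rho}\to\mathrm{MU}\wedge U$, where $2k=|z_n|$. Let $\Lambda$ be the tensor product, over $\mathrm{MU}\wedge U$, of the cofibres of multiplication by these maps.

The module $\Lambda$ is connective and of finite type, and
$$\pi_*(H\mathbb F_p\otimes_U\Lambda)=\mathbb F_p[b_1,b_2,\dots]/(h(z_n)).$$
So it has $r$ even cells, and the unit is the bottom cell.

By Nakayama's lemma, $\pi_*\Lambda\otimes\mathbb Q$ is a quotient of $\mathcal O\otimes\mathbb Q$. Conjugation therefore acts on it by the standard signs. It follows that $\mathrm{Hom}_U(\Lambda/U,\mathrm{MU}\wedge U)$ is conjugation-even. The obstruction to extending the unit of $\mathrm{MU}\wedge U$ over $\Lambda$ lies in $\pi_{-1}\Pi$ of this object, which is zero. ∎

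**Proposition 3.3.**

(a) There are integers $a,s$ such that, for every $U$-module $N$, the kernel of $\pi_*N\to\mathrm{MU}_*N$ is killed by $p^a$ and the map $N\wedge\overline{\mathrm{MU}}^{\wedge s}\to N$ is null.

(b) There are conjugation-invariant classes $c,D\in\pi_*U$, of positive degrees divisible by 4, with the following images in $\mathcal O$. Up to sign, $c$ is a power of $v_1$ modulo $p$, and $D$ is a power of $v_2$ modulo $(p,v_1)$.

(c) Modules over $U[1/c]$ are $E(1)$-local. Modules over $U[1/D]$ are $E(2)$-local.

(d) For finite $X$ and $l\ge1$, the groups $\pi_*(U\wedge X)$ and $\pi_*(U/c^l\wedge X)$ have bounded torsion.

*Proof.* (a) Let $j_U:J_U\to U$ be the fibre of $U\to\Lambda$. By Proposition 3.2, the maps $j_U$ and $U\wedge\overline{\mathrm{MU}}\to U$ factor through each other. So $j_U$ is a map out of a finite $U$-module that is null after smashing with MU. It is therefore rationally null, hence killed by some $p^a$. It is also tensor-nilpotent, by the nilpotence theorem applied to the tensor algebra over $U$ on the dual of $J_U$. Both claims follow.

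(b) The class $v_n$ acts $U$-linearly on the MU-module $\Lambda$. It induces a comodule endomorphism of the rank $r$ free $\mathcal O$-module $\mathrm{MU}_*\Lambda$. Since $\eta_R(v_n)\equiv v_n$ modulo $I_n=(p,\dots,v_{n-1})$, its determinant is a primitive element congruent to $v_n^r$ modulo $I_n$. By (a) and Lemma 2.1, a power of it comes from $\pi_*U$. Multiply that class by its conjugate.

(c) By (a), a $U[1/D]$-module is a retract of a finite complex of $\mathrm{MU}\wedge U[1/D]$-modules. The elements $p,v_1,v_2$ generate the unit ideal of $\mathcal O[1/D]$. So each of the latter modules is a finite limit of modules over the $E(2)$-local rings $v_i^{-1}\mathrm{MU}$ with $i\le2$. The case of $c$ is the same.

(d) The groups $\mathcal O$ and $\mathcal O/c^l$ are torsion-free, since $p,c$ is a regular sequence. So (a) gives the case $X=S$. For general $X$, some multiple $p^b\,\mathrm{id}_X$ factors through a finite wedge of spheres. ∎

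**Proposition 3.4.** The map $\mathcal O\to\mathrm{MU}_*t$ is surjective.

*Proof.* For $n\ge7$, the indecomposables of $\mathrm{MU}_*t$ in degree $2n$ have rank one. The map $h$ factors through $\mathrm{MU}_*t$, so $z_n$ maps to a generator of them. It remains to treat degrees at most 12. The Atiyah–Hirzebruch spectral sequence for $\mathrm{MU}_*U$ collapses, so it suffices to show that $U\to t$ is onto on homology in these degrees.

For odd $p$, the map $BU\langle6\rangle\to B\mathrm{String}$ has a section, and (F4) finishes the proof.

For $p=2$, the group $H^n(t;\mathbb F_2)$ is one-dimensional for $n=0,8,12$ and zero for all other $n\le13$. So it suffices that $Sq^8$ and $Sq^{12}$ are nonzero on the Thom class of $U$. This holds because
$$w_8(\xi)=y_1y_2y_3(y_1+y_2+y_3),\qquad w_{12}(\xi)=w_8(\xi)\sum_{i\le j}y_iy_j.\qquad∎$$

## 4. Detection up to a fixed power of $c$

**Lemma 4.1.** Let $p=2$, and let $Z$ be a finite torsion spectrum. Then $\pi_*L_{K(1)}(\mathrm{MSU}\wedge Z)\to\mathrm{KO}_*(\mathrm{MSU}\wedge Z)$ is injective.

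*Proof.* The source is the homotopy of the fibre of $\psi^5-1$ on $\mathrm{KO}\wedge\mathrm{MSU}\wedge Z$. So we must show that $\psi^5-1$ is onto on $\mathcal L=\mathrm{KO}_*(\mathrm{MSU}\wedge Z)$. This group is a module over $\mathrm{KO}_0\mathrm{MSp}$.

Write $\mathrm{KU}_0\mathrm{MSp}=\mathbb Z_{(2)}[q_1,q_2,\dots]$, where $\sum q_iy^{i+1}$ is the symplectic orientation class, $q_0=1$, and $y=L+L^{-1}-2$. Give $q_i$ weight $i$. The subring $\mathrm{KO}_0\mathrm{MSp}$ is spanned by the monomials of even weight and twice those of odd weight.

Let $g=5^{2^n}$ and $e=2^{n+1}$. Modulo 2,
$$\psi^gy-y\equiv\psi^{(g+1)/2}(y)\,\psi^{(g-1)/2}(y)\equiv y^{e+1}+\cdots.$$
The operation $\psi^g$ multiplies the orientation class by an odd scalar. Comparing coefficients gives $\psi^gq_e\equiv q_e+1$ modulo $2\,\mathrm{KU}_0\mathrm{MSp}$. Squaring gives
$$\psi^g(q_e^2)-q_e^2\equiv1\pmod{2\,\mathrm{KO}_0\mathrm{MSp}}.$$

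Each $x\in\mathcal L$ is fixed by some such $\psi^g$. Then $(\psi^g-1)(q_e^2x)\equiv x$ modulo $2\mathcal L$. Since $\psi^5-1$ divides $\psi^g-1$, and a power of 2 kills $\mathcal L$, the result follows. ∎

For $p=2,3$, let $E$ be the Morava $E$-theory of the supersingular elliptic curve over $\mathbb F_{p^2}$, and let $G$ be its extended stabilizer group. The central subgroup $\{\pm1\}\subset G$ makes $E$ conjugation-even. Put $A=\Pi(E)$.

**Proposition 4.2.** There is an integer $m$ such that the following hold for every $M$-module $N$ and every $y\in\pi_*N$.

(a) If $y$ vanishes in $N\wedge\Pi(\mathrm{MU})$, then $c^my=0$. If moreover $p\ge5$, then $y=0$.

(b) Suppose $p\le3$ and $D$ acts invertibly on $N$. If $y$ vanishes in $N\wedge A$, then $c^my=0$.

*Proof.* (a) Base change the maps of Proposition 3.2 along $U\to M$, and apply $\Pi$. Since $M$ has trivial action, we obtain unital $M$-linear maps
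$$M\wedge\Pi(\mathrm{MU})\to\Pi(M\otimes_U\Lambda)\to M\wedge\Pi(\mathrm{MU}).$$
The middle term is a finite $M$-module. So there is a finite spectrum $Y$, with maps $S\to Y\to\Pi(\mathrm{MU})$ composing to the unit, such that the second map factors unitally through $M\wedge Y$. It follows that $y$ vanishes in $N\wedge Y$.

Let $j:J\to S$ be the fibre of $S\to Y$. Then $y$ comes from $N\wedge J$. It therefore suffices to show that $j$ vanishes in $\pi_0(U[1/c]\wedge J^\vee)$, and in $\pi_0(U\wedge J^\vee)$ if $p\ge5$.

The class $j$ vanishes in any spectrum that receives a unital map from $\Pi(\mathrm{MU})$. This applies to MU, so $j$ is torsion. It also applies in the following cases.

- For $p\ge5$, it applies to $\Lambda=U$. This finishes the proof at these primes.
- For $p=3$, it applies to MSU. Its homotopy is even, so it receives a unital map from MU.
- For $p=2$, it applies to KO. The Real orientation gives $\Pi(\mathrm{MU})\to\Pi(\mathrm{KU})$, and $\mathrm{KO}\to\Pi(\mathrm{KU})$ has a retraction because $\eta^3=0$ in KO [At].

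For $p\le3$ we conclude, using Lemma 4.1 at $p=2$, that $j$ vanishes in $L_{K(1)}(\mathrm{MSU}\wedge J^\vee/p^k)$ for every $k$.

The map $U\to\mathrm{MSU}$ is a $K(1)$-equivalence, since $K(\mathbb Z,3)$ is $K(1)$-acyclic. By Proposition 3.3(b,c), the spectrum just mentioned is $U[1/c]\wedge J^\vee/p^k$. Thus $j$ is a torsion element of $\pi_0(U[1/c]\wedge J^\vee)$ that is divisible by every $p^k$. It is zero by Proposition 3.3(d).

(b) Let $B=\mathrm{MU}\wedge U[1/D]$ and $B'=B\wedge E$, with the diagonal actions. Both are conjugation-even. The map $\mathrm{MU}_*\to\mathrm{MU}_*E$ is flat, and on prime spectra its image is the locus of height at most 2. Since $(p,v_1,v_2)$ is the unit ideal of $B_*$, the ring $B'_*$ is faithfully flat over $B_*$.

By Lemma 2.2(b), $\pi_*\Pi(N\wedge\mathrm{MU})\to\pi_*\Pi(N\wedge\mathrm{MU}\wedge E)$ is injective. The class $y$ vanishes in the target, so (a) applies. ∎

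## 5. Lifting at the supersingular point

In this section $p$ is 2 or 3. Write $\hat\otimes$ for the $K(2)$-local smash product. Put $\hat E_*Z=\pi_*(E\hat\otimes Z)$, and let $\mathfrak m\subset E_0$ be the maximal ideal.

There is a finite subgroup $H\subset G$ containing $\pm1$ such that
$$T:=L_{K(2)}t=L_{K(2)}\mathrm{TMF}=E^{hH}$$
as $E_\infty$ rings [DFHH]. Choose a decreasing sequence of open normal subgroups $W_k\subset G$ with trivial intersection, consisting of strict automorphisms. They are pro-$p$ groups. Put $G_k=W_kH$ and $B_k=E^{hG_k}$. Devinatz and Hopkins [DH] show that
$$T=L_{K(2)}\operatorname{colim}B_k,\qquad\hat E_*T=C(G/H,E_*).$$

For a finite continuous $G$-set $\Omega$, put $B(\Omega)=\mathrm{Map}(\Omega,E^{hW_k})^{h(G/W_k)}$ with $k$ large. The ring $E^{hW_k}$ is a Galois extension of the $K(2)$-local sphere [Ro], and
$$\hat E_*B(\Omega)=\mathrm{Map}(\Omega,E_*),\qquad B(\Omega)\hat\otimes B(\Omega')=B(\Omega\times\Omega').$$
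A map $\Omega\to\Omega'$ has a $B(\Omega')$-linear transfer $B(\Omega)\to B(\Omega')$. Transfers compose and commute with pullback. On $\hat E_*$ they are summation over the fibres.

Write $\mathrm{tr}:B_k\to L_{K(2)}S$ for the transfer to a point. We need two of its base changes.

**(T1)** Let $e_k\in\pi_0(T\hat\otimes B_k)$ be the image of the diagonal idempotent of $B(G/G_k\times G/G_k)$. Then $b\mapsto(1\otimes\mathrm{tr})(e_kb)$ is the canonical map $B_k\to T$.

**(T2)** The normal subgroup $\pm W_k$ acts trivially on $G/G_k$, and $A$ is an algebra over $E^{h\{\pm1\}}$. Hence
$$A\hat\otimes B_k\simeq\prod_{g\in G/G_k}A,$$
and $1\otimes\mathrm{tr}$ is the sum. The $g$-th map $B_k\to A$ extends to a map $g:T\to A$. This extension is induced by the $G$-map $G/\{\pm1\}\to G/H$ sending the identity coset to $gH$.

Put $Q(\Omega)=U\hat\otimes B(\Omega)$ and $\mathcal K=E_0U/\mathfrak m$. The group $G$ acts on $\mathcal K$ with finite orbits. The Hurewicz image modulo $\mathfrak m$ of a class in $\pi_0Q(\Omega)$ is an element of $\mathrm{Map}_G(\Omega,\mathcal K)$. We call it the *reduction* of the class.

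**Lemma 5.1.** For every $u\in\mathrm{Map}_G(\Omega,\mathcal K)$, some $u^{p^k}$ is a reduction.

*Proof.* Let $Q=Q(\Omega)$ and $N=\mathrm{End}_Q(\Lambda\otimes_UQ)$. This is a $K(2)$-local MU-module, and $\hat E_*N$ is an $r\times r$ matrix algebra over $\hat E_*Q$.

The MU-homology of the MU-module $N/(p,v_1)$ is an extended comodule. So Morava's change of rings gives
$$\pi_*\big(N/(p,v_1)\big)=(\hat E_*N/\mathfrak m)^G.$$
This group is even. Hence all the $N/(p^i,v_1^k)$ have even homotopy, with surjective transition maps. Their limit is $N$. So the scalar matrix $u$ lifts to an endomorphism $\varphi\in\pi_0N$.

The characteristic polynomial of $\varphi$ on $\hat E$-homology has $G$-invariant coefficients, and it reduces to $(X-u)^r$. Write $r=p^ar'$ with $r'$ prime to $p$. One coefficient then reduces to $-r'u^{p^a}$. Dividing by $-r'$ gives an invariant lift $u'\in\hat E_0Q$ of $u^{p^a}$.

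The traces of the powers of $\varphi$ lie in $\pi_0Q$. By Newton's identities, $r!\,u'$ comes from $\pi_0Q$. Now apply Lemma 2.1. ∎

**Lemma 5.2.** For each $k$ there is $a\in\pi_0(U\hat\otimes B_k)$ such that $\sigma(a)$ and $e_k$ have the same Hurewicz image modulo $\mathfrak m$.

*Proof.* By Proposition 3.4, the map $\mathcal K\to\hat E_0T/\mathfrak m$ is onto. Lift the image of $e_k$ to an element of $\mathrm{Map}(G/G_k,\mathcal K)$, and take the product over its finite $G$-orbit. The product is invariant. Since $e_k$ is an invariant idempotent, the product and all its powers still lift $e_k$. Apply Lemma 5.1. ∎

From now on a prime denotes inversion of $D$, as in $U'=U[1/D]$. In the next statement $U'$ carries the trivial $C_2$-action, and the smash products are not completed.

**Proposition 5.3.** Let $X$ be finite and let $x\in\pi_*(T\wedge X)$. Let $S\to V$ be a map to a finite spectrum of type 2. Then there is $\tilde x\in\pi_*(U'\wedge X\wedge V)$ such that:

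1. $\sigma(\tilde x)$ is the image of $x$ in $\pi_*(T\wedge X\wedge V)$;
2. the image of $\tilde x$ in $\pi_*(A\wedge U'\wedge X\wedge V)$ comes from $\pi_*(A\wedge U'\wedge X)$.

*Proof.* For any $U'$-module $N$ we have $N\wedge V=L_{K(2)}N\wedge V$, by Proposition 3.3(c). We use the following elementary fact twice. If $p$ is nilpotent in a ring, then two commuting elements with nilpotent difference have equal $p^i$-th powers for large $i$.

The image of $x$ comes from some $x_k\in\pi_*(B_k\wedge X\wedge V)$. Choose $a$ as in Lemma 5.2. We show that
$$\tilde x=(1\otimes\mathrm{tr})\big(a^{2p^i}x_k\big)$$
works for large $i$.

The element $\sigma(a)^2-e_k$ has nilpotent Hurewicz image in the $E$-homology of $(T\hat\otimes B_k)\wedge V\wedge V^\vee$. By the vanishing line, it is nilpotent in homotopy. So for large $i$ the element $\sigma(a)^{2p^i}$ acts as $e_k$ after smashing with $V$. Now (T1) gives (1).

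By (T2), the image of $a$ has components $a_g\in\pi_0(A\hat\otimes U)$, and the image of $\tilde x$ is $\sum_ga_g^{2p^i}g(x)$.

The image of $a_g$ in $\hat E_0U$ is invariant under $-1\in G$. Choose $b_g\in E_0U'$ congruent to it modulo $\mathfrak m$. The product of $b_g$ with its translate by $-1$ is invariant. Since $E_*U'$ is even, (2.1) shows that this product lifts to some $a'_g\in\pi_0(A\wedge U')$.

The difference $a_g^2-a'_g$ is nilpotent in $\pi_0(E\wedge U'\wedge V\wedge V^\vee)$. By (2.1) it is then nilpotent in $\pi_0(A\wedge U'\wedge V\wedge V^\vee)$. So for large $i$, the image of $\tilde x$ comes from
$$\sum_g(a'_g)^{p^i}g(x)\in\pi_*(A\wedge U'\wedge X).\qquad∎$$

## 6. Proof of Theorem A

Let $C$ be the cokernel of $M_*X\to t_*X$. A smooth or nodal cubic in characteristic $p$ has height at most 2, so $c$ and $D$ do not both vanish on it. The ring of holomorphic modular forms is therefore finite over $\mathbb Z_{(p)}[c,D]$. By (F3), so are $\pi_*t$, $t_*X$ and $C$.

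We show that $C[1/c]=C[1/D]=0$. This implies that $C$ vanishes in large degrees.

**Step 1: $C[1/c]=0$ for all $p$, and $C[1/D]=0$ for $p\ge5$.**

Let $\theta$ be $c$ or $D$. By (F2), the comodule $\mathrm{MU}_*t[1/\theta]$ is Landweber exact, hence flat over $\mathrm{MU}_*$. The same holds for $\mathcal O[1/\theta]$. Give $U$ its conjugation action, and consider
$$\Pi(U[1/\theta]\wedge X\wedge\mathrm{MU})\to\Pi(t[1/\theta]\wedge X\wedge\mathrm{MU}).$$
By Lemma 2.2(b), the map on $E_\infty$-terms is obtained by tensoring a fixed $\mathrm{MU}_*$-module with $\mathcal O[1/\theta]\to\mathrm{MU}_*t[1/\theta]$. By Proposition 3.4 it is onto. So the displayed map is onto on homotopy. It factors through $M[1/\theta]\wedge X\wedge\Pi(\mathrm{MU})$.

Let $I$ be the fibre of $M\to t$, and let $x\in\pi_*(t[1/\theta]\wedge X)$. We have shown that its boundary $\partial x\in\pi_*(I[1/\theta]\wedge X)$ vanishes after smashing with $\Pi(\mathrm{MU})$. By Proposition 4.2(a), $\partial x=0$ if $\theta=c$ or $p\ge5$.

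**Step 2: $C[1/D]=0$ for $p\le3$.**

Let $x\in\pi_*(t'\wedge X)$. Put $l=m+1$, with $m$ as in Proposition 4.2. The following three groups have bounded torsion:

- $\pi_*(U'/c^l\wedge X)$, by Proposition 3.3(d).
- $\pi_*(t'\wedge X)$, by finite generation.
- $\pi_*(A\wedge U'\wedge X)$. As in Proposition 3.3(d), we may assume $X=S$. Then (2.1) degenerates, and the torsion in each of its three terms is killed by 2.

Choose $b$ so that $p^{b-1}$ kills all this torsion. In the last two groups, every $c$-power torsion element is $p$-power torsion, because rationally these groups are free over the domains $\pi_*t'\otimes\mathbb Q$ and $\pi_*U'\otimes\mathbb Q$.

The module $U'/(c^l,p^{2b})$ is $E(2)$-local and $E(1)$-acyclic. So its unit factors through a map $S\to V$, with $V$ a generalized Moore spectrum of type 2 [HS]. Push the class of Proposition 5.3 forward to
$$x_1\in\pi_*\big(U'/(c^l,p^{2b})\wedge X\big).$$
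Reducing from $p^{2b}$ to $p^b$ multiplies the $p$-Bockstein of $x_1$ by $p^b$, and so kills it. Hence this reduction lifts to some $x_2\in\pi_*(U'/c^l\wedge X)$.

Let $\beta$ be the Bockstein for $c^l$. By property (2), the image of $x_2$ in $\pi_*(A\wedge U'/c^l\wedge X)$ has the form $y+p^bz$ with $\beta y=0$. The class $\beta z$ is $c^l$-torsion, so $p^b\beta z=0$. Thus $\beta x_2$ vanishes in $A\wedge U'\wedge X$.

By Proposition 4.2(b), the image of $\beta x_2$ in $\pi_*(M'\wedge X)$ is killed by $c^m=c^{l-1}$. So the image of $x_2$ in $\pi_*(M'/c\wedge X)$ has zero Bockstein. It lifts to some $x_3\in\pi_*(M'\wedge X)$.

By property (1), the image of $\sigma(x_3)-x$ in $\pi_*(t'/c\wedge X)$ has the form $p^b\bar z$. The Bockstein of $\bar z$ is $c$-torsion, so it is killed by $p^{b-1}$. Hence $p^{b-1}\bar z$ lifts to $\pi_*(t'\wedge X)$, and
$$\sigma(x_3)-x\in(p,c)\,\pi_*(t'\wedge X).$$

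We have shown that $C[1/D]=(p,c)\,C[1/D]$. By Step 1, $c$ is nilpotent on $C$. So $C[1/D]$ is $p$-divisible and finitely generated over $\mathbb Z_{(p)}$ in each degree. It is therefore zero.

**Step 3: the integral statement.**

Now let $C$ be the integral cokernel. Each $C_{(p)}$ vanishes in large degrees. By (F4), $C[1/6]$ is a finitely generated module over $\pi_*\mathrm{tmf}[1/6]=\mathbb Z[1/6][c_4,c_6]$. Its localizations at $c_4$ and at $c_6$ vanish at every prime, so they vanish. Thus $C[1/6]$, $C_{(2)}$ and $C_{(3)}$ all vanish in large degrees, and so does $C$. ∎

## 7. Proof of Theorem B

We keep the notation of §5. We must choose the classes of Lemma 5.2 compatibly for all $k$.

**Lemma 7.1.** Every homomorphism $x:\mathcal K\to F$ to a field has finite stabilizer in $G$.

*Proof.* It suffices to bound the number of strict automorphisms $g$ that fix $x$. Extend $x$ to $E_*U$ by sending a periodicity generator to 1, and let $x_0$ be its restriction to $\mathcal O$.

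The complex orientation of $E$ and its translate by $g$ give, after applying $x$, a homomorphism
$$\pi_*(\mathrm{MU}\wedge\mathrm{MU}\wedge U)=\mathcal O[b_1,b_2,\dots]\to F.$$
It restricts to $x_0$ along both units, and the images of the $b_i$ determine $g$.

These images satisfy the equations $\eta_R(z_n)=x_0(z_n)$, with coefficients specialized by $x_0$. The part of $\eta_R(z_n)$ of top degree in the $b_i$ is $h(z_n)$. So the equations define an $F$-algebra of dimension at most $r$, and they have at most $r$ solutions. ∎

**Lemma 7.2.** The tower $\{\pi_0(U\hat\otimes B_k)\}_k$, with the transfers as its maps, satisfies the Mittag-Leffler condition.

*Proof.* Fix $k$. For a finite $G_k$-set $\Omega$, let $\mathfrak t(\Omega)\subset\pi_0(U\hat\otimes B_k)$ be the image of the transfer from $Q(G\times_{G_k}\Omega)$. It is an ideal.

*Claim.* If every finite $p$-subgroup of $G_k$ fixes a point of $\Omega$, then $\mathfrak t(\Omega)$ is the unit ideal.

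First we show that summation $\mathrm{Map}_{G_k}(\Omega,\mathcal K)\to\mathcal K^{G_k}$ is onto. If not, its image is killed by a homomorphism $x$ from $\mathcal K$ to an algebraically closed field, because $\mathcal K$ is integral over its invariants. Let $I\subset G_k$ be the stabilizer of $x$. It is finite by Lemma 7.1.

Invariants separate orbits of geometric points. So the homomorphisms $u\mapsto x(u(\omega))$ are distinct for $\omega$ in distinct $I$-orbits. The map $u\mapsto x(\sum_\omega u(\omega))$ is a linear combination of these homomorphisms, with the orbit sizes as coefficients. A Sylow $p$-subgroup of $I$ has a fixed point, so some orbit has size prime to $p$. This contradicts linear independence of characters.

Now choose $u$ with sum 1. Its $p$-power powers also have sum 1, and by Lemma 5.1 one of them is a reduction. The transfer of the corresponding class has reduction 1, so it is a unit. This proves the claim.

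A pro-$p$ group of finite rank has finitely many conjugacy classes of finite subgroups [DDMS, Theorem 4.23]. Apply this to a Sylow pro-$p$ subgroup of $G_k$. Since $\bigcap_iG_i=H$, compactness gives $k'\ge k$ such that every finite $p$-subgroup of $G_{k'}$ is $G_k$-conjugate into $H$.

Let $k''\ge k'$, and put $Z'=G_k/G_{k'}$ and $Z''=G_k/G_{k''}$. A finite $p$-subgroup that fixes a point of $Z'$ also fixes a point of $Z''$. So for each finite $p$-subgroup of $G_k$ there is a map $Z'\to Z''$ equivariant for that subgroup.

The claim therefore applies to $\Omega=\mathrm{Map}(Z',Z'')$. Using the evaluation map $Z'\times\Omega\to Z''$, we get
$$\mathfrak t(Z')=\mathfrak t(Z')\,\mathfrak t(\Omega)\subset\mathfrak t(Z'\times\Omega)\subset\mathfrak t(Z'').\qquad∎$$

*Proof of Theorem B.* The transfer takes $e_k$ to $e_1$. By Lemmas 5.2 and 7.2, there is a transfer-compatible sequence $a_k\in\pi_0(U\hat\otimes B_k)$ with $\sigma(a_1)\equiv e_1$ modulo $\mathfrak m$. By the projection formula, the maps
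$$B_k\to L_{K(2)}U,\qquad b\mapsto(1\otimes\mathrm{tr})(a_kb),$$
are compatible up to homotopy. They extend to a map $s:T\to L_{K(2)}U$.

The composite $\sigma s$ induces an equivariant endomorphism of $\hat E_0T/\mathfrak m=C(G/H,\mathbb F_{p^2})$. By (T1), this endomorphism is the identity on the $W_1$-invariants.

A nonzero discrete representation of a pro-$p$ group in characteristic $p$ has a nonzero fixed vector. So the endomorphism is injective. It preserves each of the finite-dimensional spaces of $W_k$-invariants, so it is bijective. Thus $\sigma s$ is an equivalence, and $s(\sigma s)^{-1}$ is a section. ∎

## 8. Proof of Theorem C

We now work integrally. Write $I_{\mathbb Z}$ and $I_{\mathbb Q/\mathbb Z}$ for Anderson and Brown–Comenetz duality. We use the following theorem.

> **Theorem** (Tachikawa–Yamashita [TY]). There is a map $\mathrm{KO}((q))/\mathrm{TMF}\to\Sigma^{-20}I_{\mathbb Z}$, given on $\pi_{-20}\mathrm{KO}((q))=2\mathbb Z((q))$ by $\phi\mapsto\frac12(\Delta\phi)|_{q^0}$, whose TMF-linear adjoint $\mathrm{KO}((q))/\mathrm{TMF}\to\Sigma^{-20}I_{\mathbb Z}\mathrm{TMF}$ is an equivalence.

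**Lemma 8.1.** A map of spectra $Z\to P$ lifts to TMF if the product map $\mathrm{TMF}\wedge Z\to P$ is zero on $\pi_{-21}$.

*Proof.* The same formula defines a compatible map $K_{\mathbb Q}/H\mathrm{MF}^{\mathbb Q}\to\Sigma^{-20}H\mathbb Q$. Its TMF-linear adjoint is also an equivalence, by the residue duality
$$\mathbb Q((q))/\mathrm{MF}^{\mathbb Q}_k\cong\mathrm{Hom}(\mathrm{MF}^{\mathbb Q}_{-10-k},\mathbb Q)\qquad(k\text{ even}).$$
The fibre of $\mathrm{KO}((q))/\mathrm{TMF}\to K_{\mathbb Q}/H\mathrm{MF}^{\mathbb Q}$ is $P/\mathrm{TMF}$. So we obtain an equivalence of TMF-modules
$$P/\mathrm{TMF}\simeq\Sigma^{-21}I_{\mathbb Q/\mathbb Z}\mathrm{TMF}.$$
The composite $Z\to P/\mathrm{TMF}$ is therefore classified by a character $\pi_{-21}(\mathrm{TMF}\wedge Z)\to\mathbb Q/\mathbb Z$. This character factors through $\pi_{-21}P$. ∎

Let $R$ and $\delta$ be as in Theorem C. Replacing $\delta$ by a power, assume that $24\mid N$.

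**Lemma 8.2.** For every map $y:Z\to\mathrm{TMF}$ with $Z$ finite, there is a map $s:Z\to R$ with $fs\simeq iy$.

*Proof.* The maps $f\sigma_R$ and $i\sigma$ agree in $\mathrm{KO}((q))$ by (S1). They then agree in $H\mathrm{MF}^{\mathbb Q}$, because $q$-expansion is injective. Since $[\Sigma\mathrm{MString},K_{\mathbb Q}]=0$, they are homotopic.

The group $\pi_{8n}P$ embeds in $\mathrm{MF}^{\mathbb Q}$, so $f(\delta)=i(\Delta^{-N})$.

By Theorem A applied to $Z^\vee$, we have $y=\Delta^{-Nk}\sigma(x)$ for some $k$ and some $x\in\mathrm{MString}_*(Z^\vee)$. Take $s=\delta^k\sigma_R(x)$. ∎

**Existence of $w$.** If $f$ lifts, it is zero on $\pi_{-21}$, since $\pi_{-21}\mathrm{TMF}=0$.

Conversely, suppose $f$ is zero on $\pi_{-21}$. Any class in $\pi_{-21}(\mathrm{TMF}\wedge R)$ comes from $Z\wedge R$, for some finite $Z\to\mathrm{TMF}$. By Lemma 8.2 and the multiplicativity of $f$, its image in $P$ is its image under
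$$Z\wedge R\xrightarrow{s\wedge1}R\wedge R\to R\xrightarrow{f}P.$$
This is zero. Lemma 8.1 gives the lift.

**Property (1).** Let $w$ be any lift, and let $y:Z\to\mathrm{TMF}$ with $Z$ finite. Since $\mathrm{MU}_*\mathrm{TMF}$ is flat over $\mathrm{MU}_*$, the image of $y$ in $\mathrm{MU}_0(\mathrm{TMF}\wedge Z^\vee)$ is a finite sum $\sum u_\alpha\times d_\alpha$, with $u_\alpha\in\mathrm{MU}_*\mathrm{TMF}$ and $d_\alpha\in\mathrm{MU}_*Z^\vee$.

Factor $y$ as $Z\to Z'\xrightarrow{y'}\mathrm{TMF}$ with $Z'$ finite. If $Z'$ is large enough, the $u_\alpha$ lift to classes $u'_\alpha\in\mathrm{MU}_*Z'$, and the map $Z\to Z'$ has Hurewicz image $\sum u'_\alpha\times d_\alpha$.

Choose $s:Z'\to R$ for $y'$ by Lemma 8.2. The difference $y'-ws$ vanishes in $P$, so it is rationally null. It kills the $u'_\alpha$, because $\mathrm{MU}_*\mathrm{TMF}$ is torsion-free. Hence $y-ws|_Z$ has zero MU-Hurewicz image.

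By duality and passage to colimits, we conclude the following for every spectrum $X$. Modulo the image of $w$, each class in $\mathrm{TMF}_*(X)$ comes from $\mathrm{TMF}_*(\overline{\mathrm{MU}}\wedge X)$. By iteration, it comes from $\mathrm{TMF}_*(\overline{\mathrm{MU}}^{\wedge s}\wedge X)$ for every $s$, modulo the image of $w$. By Proposition 3.3(a), the cokernel of $w$ vanishes at every prime.

**Property (2).** The two maps $w\sigma_R,\sigma:U\to\mathrm{TMF}$ agree rationally. So they agree on MU-homology, and hence on $\hat E$-homology. Let $s$ be the section of Theorem B. Then $w\sigma_Rs:T\to T$ is the identity on $\hat E_*T$, so it is an equivalence.

**Property (3).** The ring map $\mathrm{MU}_*\mathrm{TMF}\to\mathrm{MU}_*P$ is injective, since the rationalization of its torsion-free source factors through it. Its composite with $w_*$ is the ring map $f_*$. So $w_*$ is a ring map. ∎

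## References

- [AHR] M. Ando, M. Hopkins, C. Rezk, *Multiplicative orientations of KO-theory and of the spectrum of topological modular forms*, preprint, 2010.
- [AHS] M. Ando, M. Hopkins, N. Strickland, *Elliptic spectra, the Witten genus and the theorem of the cube*, Invent. Math. 146 (2001).
- [At] M. Atiyah, *K-theory and reality*, Quart. J. Math. 17 (1966).
- [BE] D. Berwick-Evans, *How do field theories detect the torsion in topological modular forms?*, arXiv:2303.09138.
- [D1] S. Devalapurkar, *The Ando–Hopkins–Rezk orientation is surjective*, arXiv:1911.10534.
- [D2] S. Devalapurkar, *Higher chromatic Thom spectra via unstable homotopy theory*, arXiv:2004.08951.
- [DDMS] J. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic pro-p groups*, 2nd ed., Cambridge, 1999.
- [DFHH] C. Douglas, J. Francis, A. Henriques, M. Hill (eds.), *Topological modular forms*, AMS, 2014.
- [DH] E. Devinatz, M. Hopkins, *Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups*, Topology 43 (2004).
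- [GJ] D. Gaiotto, T. Johnson-Freyd, *Mock modularity and a secondary elliptic genus*, arXiv:1904.05788.
- [Hi] M. Hill, *The String bordism of $BE_8$ and $BE_8\times BE_8$ through dimension 14*, Illinois J. Math. 53 (2009).
- [Ho] M. Hovey, *$v_n$-elements in ring spectra and applications to bordism theory*, Duke Math. J. 88 (1997).
- [HR] M. Hovey, D. Ravenel, *The 7-connected cobordism ring at $p=3$*, Trans. AMS 347 (1995).
- [HS] M. Hovey, N. Strickland, *Morava K-theories and localisation*, Mem. AMS 139 (1999).
- [JY] T. Johnson-Freyd, M. Yamashita, *On the 576-fold periodicity of the spectrum SQFT*, arXiv:2404.06333.
- [La] G. Laures, *K(1)-local topological modular forms*, Invent. Math. 157 (2004).
- [LS] G. Laures, B. Schuster, *Towards a splitting of the K(2)-local string bordism spectrum*, arXiv:1710.03427.
- [Ma] A. Mathew, *The homology of tmf*, Homology Homotopy Appl. 18 (2016).
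- [Pe] D. Pei, *Construction of holomorphic SCFTs with minimal index*, arXiv:2610.33165.
- [Ra] D. Ravenel, *Nilpotence and periodicity in stable homotopy theory*, Princeton, 1992.
- [Ro] J. Rognes, *Galois extensions of structured ring spectra*, Mem. AMS 192 (2008).
- [TY] Y. Tachikawa, M. Yamashita, *Anderson duality of topological modular forms and its differential-geometric manifestations*, arXiv:2305.06196.
- [TYo] Y. Tachikawa, K. Yonekura, *On invariants of two-dimensional minimally supersymmetric field theories*, arXiv:2508.04916.
- [WY] H. Wada, K. Yonekura, *The tertiary invariant and discrete Green–Schwarz couplings in heterotic string theory*, arXiv:2611.11731.
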